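\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Br}{Br}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{Automorphic Lie Algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the isomorphism problem for Automorphic Lie Algebras based on a simple Lie algebra $\mf{sl}(V)$ over an arbitrary field $k$. The reduction group is any finite subgroup of $\PGL_2(k)$, the space $V$ is any projective representation, and the poles form any nonempty finite invariant set. The characteristic may divide the order of the group. The algebras are classified by the quotient curve, a Brauer class, local data at the branch points, and a Steinitz class in a finite cyclic group. With poles at the orbit of a rational point this is a local--global principle, and we decide exactly when a Chevalley normal form exists over $k$. For the other simple types, in suitable characteristic, we prove the local--global principle over finite fields and for split algebras over any field. It fails for $\mf{so}_{12}$ over $\mb Q$, where infinitely many algebras have the same local data.

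\medskip
\noindent\textbf{AMS Subject Classification Numbers:} 17B65, 17B05, 17B50, 16H10.
\end{abstract}

\section{Introduction}

An Automorphic Lie Algebra (ALiA) over a field $k$ is a Lie algebra of equivariant rational maps,
\[
\mf A=\big(\mf g\otimes_k\mc O(\mb P^1_k\setminus\Gamma)\big)^G .
\]
Here the finite group $G$ acts on the projective line and on the Lie algebra $\mf g$, and $\Gamma$ is an invariant set of poles. Lombardo and Mikhailov introduced these algebras to study reductions of Lax pairs \cite{LM}. The case $\mf g=\mf{sl}_2$ was treated in \cite{LS}, and dihedral symmetry in \cite{KLSD}.

Our starting point is the classification by Knibbeler, Lombardo and Sanders \cite[Theorem 5.1]{KLS}. They take $G$ to be one of the $\mb{TOY}$ groups (tetrahedral, octahedral, icosahedral), $V$ an irreducible representation of the binary group $G^\flat$, and $\Gamma$ one of the three exceptional orbits $\Gamma_\zeta$. Computing over cyclotomic fields, they find a Chevalley normal form for the algebra based on $\mf{sl}(V)$, and show that its isomorphism class is governed by $\dim V$ and one number $\kappa_\zeta$. They propose finite fields as a test of the origin of this independence of $G$.

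Later work takes place over $\mb C$. It covers hereditary ALiAs \cite{KLSH}, local expansions \cite{DKL} and complex tori \cite{KLO}. The closest result is Knibbeler's construction of normal forms in every simple type, for actions that factor through $\mathrm{SL}_2(\mb C)$ \cite{K}.

In this paper the field is arbitrary. For inner actions on $\mf{sl}(V)$ we remove the restrictions on $G$, $V$ and $\Gamma$, and ask only that $\mf{sl}(V)$ be simple. The answer reads as follows (see Theorem \ref{thm:main}).

\emph{Up to dualising $V$, two ALiAs based on special linear Lie algebras are isomorphic over $k$ if and only if their quotient curves can be identified so that their generic fibres agree, their local data at the branch points agree, and their relative Steinitz class vanishes.}

The consequences and complements are these.
\begin{enumerate}
\item If $\Gamma$ is the orbit of a rational point, isomorphism is a local property (Corollary \ref{cor:local}). In general the Brauer class and the Steinitz class are both needed (Examples \ref{ex:brauer} and \ref{ex:steinitz}).
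\item There is an exact criterion for a Chevalley normal form to exist over $k$ (Theorem \ref{thm:cnf}). The theorem of \cite{KLS} holds over every field of characteristic prime to $|G|$ over which its data are defined (Corollary \ref{cor:toy}). In the remaining characteristics the normal form can fail while independence of $G$ survives (Example \ref{ex:wild}).
\item The local--global principle extends to the other simple types over finite fields, and for split algebras (Theorem \ref{thm:types}). Without such a hypothesis it fails, and no finite obstruction repairs it (Theorem \ref{thm:so}).
\end{enumerate}

We translate the problem into one about orders in a central simple algebra. The use of the centroid for this purpose was suggested by Neher, as reported in \cite{K}. Describing locally isomorphic orders by reduced norms goes back to Eichler, Swan and Fr\"ohlich \cite{Fr,Re}. That method needs strong approximation, which is unavailable for division algebras over a general $k(\lambda)$; for the failure of cancellation in definite orders over number fields see \cite{SV}. The main new step is a substitute for strong approximation, Lemma \ref{lem:rigid}. It rests on the fact that every M\"obius transformation has a fixed point. Related rank one objects occur in the theory of noncommutative curves of genus zero \cite{Ku}.

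Section \ref{sec:orders} introduces the orders and computes their local types. Section \ref{sec:vectors} contains the global argument. The isomorphism theorem is proved in Section \ref{sec:inv} and applied to normal forms in Section \ref{sec:chev}. Section \ref{sec:other} concerns other base Lie algebras, and Section \ref{sec:concl} records what is left open.

\section{Automorphic Lie Algebras over a field}\label{sec:orders}

Let $k$ be a field of characteristic $p\ge0$, let $X=\mb P^1_k$, and let $G\subset\PGL_2(k)$ be finite. Put $L=k(\lambda)$, $K=L^G$ and $C=X/G\cong\mb P^1_k$. Let $\Gamma$ be a nonempty finite $G$-stable set of closed points of $X$, and write
\[
S=\Gamma/G,\qquad U=C\setminus S,\qquad B=\mc O(X\setminus\Gamma),\qquad R=B^G=\mc O(U).
\]
For a closed point $v\in C$ we denote the completions by $O_v\subset K_v$ and a uniformiser by $\pi_v$. The product of the complete local rings of $X$ above $v$ is $B_v$. A subscript $v$ on a module or algebra means completion. Primes refer to a second set of data over the same field $k$.

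\subsection{Orders of invariant matrices}

Let $\rho:G\to\PGL(V)$ be a homomorphism, where $n=\dim V\ge2$ and $p\nmid n$. The last condition says exactly that $\mf{sl}(V)$ is simple.

\begin{Definition}
We set
\[
\mf A=(\mf{sl}(V)\otimes B)^G,\qquad \Lambda=(\End V\otimes B)^G,\qquad A=(\End V\otimes L)^G .
\]
Thus $\Lambda$ consists of the matrices over $B$ with $f(g\lambda)=\rho(g)f(\lambda)\rho(g)^{-1}$.
\end{Definition}

By Galois descent $A\otimes_KL=\End V\otimes L$. So $A$ is a central simple $K$-algebra of degree $n$, and $\Lambda=R\oplus\mf A$ is an $R$-order in $A$. The Brauer class of $A$ is given by the $2$-cocycle of $\rho$.

\begin{Lemma}\label{lem:lie}
The $k$-Lie algebras $\mf A$ and $\mf A'$ are isomorphic if and only if, possibly after replacing $V'$ by its dual, $\Lambda\cong\Lambda'$ as $k$-algebras.
\end{Lemma}

\begin{proof}
Transposition identifies the opposite of $\Lambda'$ with the order of the dual representation. An isomorphism of orders preserves the centre and the reduced trace. This gives the ``if'' part.

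Let $c$ be in the centroid of $\mf A$, so that $c$ is $k$-linear and $c[x,y]=[cx,y]$. For $r\in R$ we have $[c(rx)-rc(x),y]=c[x,ry]-[cx,ry]=0$, so $c$ is $R$-linear. As $\mf A\otimes_RK$ is central simple, $c$ is a scalar in $K$. It preserves a lattice, so it lies in $R$. Hence an isomorphism $\psi:\mf A\to\mf A'$ identifies $R$ with $R'$ and is then $R$-linear. In particular $n=n'$.

Over an algebraically closed field of characteristic not dividing $n$, every automorphism of $\mf{sl}_n$ has the form $x\mapsto gxg^{-1}$ or $x\mapsto-gx^Tg^{-1}$ \cite{St1}. Therefore one of the bijections $r+x\mapsto r\pm\psi(x)$ from $\Lambda$ to $\Lambda'$ is an isomorphism or an anti-isomorphism, as can be checked over $\bar K$.
\end{proof}

We shall use the following facts on the Dieudonn\'e determinant \cite[\S\S20, 23]{Dr}. Let $\mc A=M_s(D_0)$ be central simple of degree $n$ over an infinite field, with $D_0$ a division algebra. Let $\mc A^c$ be the commutator subgroup of $\mc A^\times$. Then
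\begin{equation}\label{eq:dieu}
\mc A^\times=\mc A^c\cdot\diag(D_0^\times,1,\dots,1),\qquad g^n\in\Nrd(g)\,\mc A^c\quad(g\in\mc A^\times).
\end{equation}
If $s\ge2$, the group $\mc A^c$ is generated by the elementary matrices.

\subsection{Local types}

Let $v\in C$ and let $G_y$ be the stabiliser of a point $y\in X(\bar k)$ above $v$. We call $v$ a \emph{branch point} if $G_y\ne1$. We call it \emph{wild} if $p$ divides $|G_y|$, and \emph{tame} otherwise.

\begin{Definition}
Let $v$ be tame. Then $G_y$ is cyclic, of order $\nu$ say, and a generator $g$ acts on the tangent line at $y$ by a primitive $\nu$th root of unity $\omega$. A lift of $\rho(g)$ to $\GL(V)$ has eigenvalues $\xi,\xi\omega,\dots,\xi\omega^{\nu-1}$ for some $\xi$, with multiplicities $m_0,\dots,m_{\nu-1}\ge0$. The \emph{type} $\tau_v$ is the sequence of the nonzero $m_j$, up to cyclic rotation.
\end{Definition}

The type does not depend on the choices made. It equals $(n)$ away from the branch points. For any $v\in U$ let $\mc N_v$ be the normaliser of $\Lambda_v$ in $A_v^\times$, and define $n_v>0$ by $\ord_v\Nrd\mc N_v=n_v\mb Z$. Since $\pi_v\in\mc N_v$, the number $n_v$ divides $n$.

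\begin{Lemma}\label{lem:tame}
Let $v\in U$ be tame.
\begin{enumerate}
\item $\Lambda_v$ is hereditary, and $n_v$ is the sum of the entries in one minimal period of $\tau_v$.
\item If $A_v=A'_v$ and $v$ is also tame for $G'$, then $\Lambda_v$ and $\Lambda'_v$ are conjugate if and only if $\tau_v=\tau'_v$.
\item Every element of $A_v^\times$ whose reduced norm is a unit lies in $A_v^c\Lambda_v^\times$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the structure theory in \cite[\S39]{Re}. An $O_v$-order is hereditary if and only if its radical is invertible. Write $A_v=M_s(D_0)$, with $D_0$ a division algebra having maximal order $O_0$ and prime element $\Pi$. Every hereditary order is conjugate to the order of matrices over $O_0$ that are block triangular modulo $\Pi$. The block sizes $(s_1,\dots,s_l)$, up to rotation, classify it.

Choose a finite unramified extension $O'$ of $O_v$ whose residue field contains $k(y)$ and $\xi$. Then $B_v\otimes O'$ is a product of copies of $O'[z]$, permuted transitively by $G$. Here $z^\nu$ is a uniformiser of $O'$ and $z(g\lambda)=\omega z(\lambda)$. Decompose $V$ into eigenspaces. The $(i,j)$ block of an invariant matrix has entries in $z^{i-j}O'$ if $i\ge j$, and in $z^{\nu+i-j}O'$ if $i<j$. Conjugation by $\diag(z^j)$ shows that $\Lambda_v\otimes O'$ is a hereditary order with block sizes $\tau_v$ in a split algebra. Radicals commute with unramified extension, so $\Lambda_v$ is hereditary.

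The hereditary order $O_0\otimes O'$ has radical generated by $\Pi$. It therefore has blocks of one size $a=\ord_v\Nrd\Pi$, say $b$ of them. Refining the lattice chain of $\Lambda_v$ by that of $O_0\otimes O'$ shows that $\tau_v$ is $(as_1,\dots,as_l)$ repeated $b$ times. As $a$ and $b$ depend only on $A_v$, this proves (2).

The normaliser acts on the lattice chain by exactly those shifts that preserve the sequence $(s_i)$. A shift by $t$ steps has reduced norm of valuation $a(s_1+\dots+s_t)$. This proves (1). Finally (3) follows from \eqref{eq:dieu}, because the block triangular order contains $\diag(O_0^\times,1,\dots,1)$.
\end{proof}

\section{Invariant vectors}\label{sec:vectors}

\subsection{Twisted bundles}

Let $G^\sharp\subset\GL_2(k)\times\GL(V)$ be the group of pairs lifting $(g,\rho(g))$ for some $g\in G$. It is a central extension of $G$ by $k^\times\times k^\times$. It acts on $X$, on the line bundles $\mc O(a)$, and on $V$.

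\begin{Definition}
A \emph{twisted bundle} is a $G^\sharp$-equivariant vector bundle on $X$ on which $(s,t)\in k^\times\times k^\times$ acts as multiplication by $t$.
\end{Definition}

An example is $V\otimes\mc O$. Generic fibres of twisted bundles are modules over a crossed product of $L$ and $G$, which is a central simple $K$-algebra. Let $P$ be its simple module and $D=\End P$. Then $V\otimes L\cong P^r$ for some $r$, so
\[
A=M_r(D).
\]
The reduced norm on $D$ is the determinant over $L$ on $P$. Twisted bundles $N$ with generic fibre $P$ exist, for instance inside $V\otimes\mc O$. For such an $N$ let $\Omega_v=\{x\in D_v: xN_v\subset N_v\}$.

\begin{Lemma}\label{lem:rigid}
Let $N,N'$ be twisted bundles with generic fibre $P$. If $\deg N=\deg N'$ and $N_v\cong N'_v$ equivariantly for all $v\in C$, then $N\cong N'$.
\end{Lemma}

\begin{proof}
By Grothendieck's theorem $N$ is a sum of line bundles. The summands of maximal degree $a$ span a canonical subbundle, which is all of $N$ because $P$ is simple. So $N=W\otimes\mc O(a)$, where $W=H^0(N(-a))$ is a representation of $G^\sharp$ over $k$. It is irreducible, again because $P$ is simple. Likewise $N'=W'\otimes\mc O(a)$, with the same $a$.

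Each $\gamma\in G^\sharp$ fixes a point of $X(\bar k)$. The fibres of $N$ and $N'$ there are isomorphic as $\gamma$-modules. Hence $\gamma$ has the same characteristic polynomial on $W$ and on $W'$. By the Brauer--Nesbitt theorem, semisimple finite dimensional representations of any group over any field are determined by their characteristic polynomials \cite[\S20, no.~6]{Bo}. Thus $W\cong W'$.
\end{proof}

\subsection{The wild point}

\begin{Lemma}\label{lem:wild}
There is at most one wild point $w\in C$, and it is rational if $p>2$. If $w$ exists, we can choose $N$ and a field $F\subset\bigcap_v\Omega_v$ so that, for every $u\in\Omega_w^\times$,
\[
u^p=f\,u_1^n\qquad\text{for some } f\in F^\times,\ u_1\in\Omega_w^\times .
\]
\end{Lemma}

\begin{proof}
Divide the Riemann--Hurwitz formula over $\bar k$ by $|G|$. The branch points then contribute a total of $2-2/|G|$. A wild point contributes at least $1$, and a tame one at least $1/2$. So if there is a wild geometric point, it is unique, and there is at most one other branch point.

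Let $y\in X(\bar k)$ lie above $w$. The quotient $G/G_y[G,G]$ is the group of a connected tame cover of $\mb P^1_{\bar k}$ with at most one branch point. Such a cover is trivial, so
\begin{equation}\label{eq:ab}
G=G_y[G,G].
\end{equation}
The point $y$ is the only fixed point of an element of order $p$ of $\PGL_2(k)$. Hence $k(y)=k$ if $p>2$, and $k(y)^2\subset k$ if $p=2$.

By Tsen's theorem the crossed product splits over $\bar kK$. So there is a twisted line bundle $\mc L$ on $X_{\bar k}$. It has the form $\mc O(a)\otimes\chi$ for a character $\chi:G^\sharp\to\bar k^\times$ that maps $k^\times\times k^\times$ into $k^\times$. Let $F$ be the finite extension of $k$ generated by the values of $\chi$. Then $\chi$ induces a homomorphism $G\to F^\times/k^\times$. By \eqref{eq:ab}, $F$ is spanned over $k$ by the values of $\chi$ on the stabiliser $G^\sharp_y$.

If $p=2$ we choose $\mc L$ more carefully. The bundle $\mc L^n\otimes(\det V)^{-1}$ and the tangent bundle are $G$-equivariant, of degrees $na$ and $2$. As $n$ is odd, tensoring with their powers achieves $a=0$. Then $\chi^n/\det$ is a character of $G$, necessarily of odd order. So an odd power of $\chi$ is $k$-valued and $F/k$ is separable. In all cases, $F_y=F\otimes_kk(y)$ is a field with $F_y^p\subset F$.

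Let $N=F\otimes_k\mc O(a)$, with $G^\sharp$ acting on $F$ through $\chi$. This is a twisted bundle on which $F$ acts by endomorphisms. Its fibre at $y$ is a simple $k(y)[G_y^\sharp]$-module with endomorphism ring $F_y$. So $N$ has no proper nonzero invariant subbundle, and its generic fibre is $P$.

An element $u\in\Omega_w^\times$ acts on this fibre as an element of $F_y^\times$. Hence $u^p=f(1+j)$, where $f\in F^\times$ and $j\in\Omega_w$ vanishes at $y$. By equivariance $j$ vanishes at every point above $w$, so its powers tend to $0$. Since $p\nmid n$, the binomial series gives an $n$th root of $1+j$ in $\Omega_w$.
\end{proof}

\subsection{From local to global}

For a family $g=(g_v)$ with $g_v\in A_v^\times$ or $g_v\in D_v^\times$, almost all of unit norm, put
\[
\deg g=\sum_v\deg v\cdot\ord_v\Nrd g_v .
\]
Define $a_v>0$ by $\ord_v\Nrd A_v^\times=\ord_v\Nrd D_v^\times=a_v\mb Z$, and let
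\[
d_S=\gcd_{v\in S}(a_v\deg v).
\]

\begin{Theorem}\label{thm:class}
Let $g=(g_v)_{v\in U}$, with $g_v\in A_v^\times$ and $g_v\in\Lambda_v^\times$ for almost all $v$. There is an $a\in A^\times$ with $a^{-1}g_v\in\Lambda_v^\times$ for all $v\in U$ if and only if $d_S$ divides $\deg g$.
\end{Theorem}

\begin{proof}
The condition is necessary because the divisor of $\Nrd a$ on $C$ has degree $0$. For sufficiency we may assume that almost all $g_v$ equal $1$.

\emph{Step 1.} Let $N$ have generic fibre $P$. Let $x=(x_v)_{v\in U}$ have $x_v\in D_v^\times$, almost all equal to $1$, and suppose $d_S\mid\deg x$. Add components at the points of $S$ so that the total degree is $0$. The lattices $x_vN_v$, $v\in C$, define a twisted bundle. Its degree differs from $\deg N$ by $|G|$ times the total degree of $x$, so it equals $\deg N$. By Lemma \ref{lem:rigid} this bundle is $\delta N$ for some $\delta\in D^\times$. Therefore
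\begin{equation}\label{eq:one}
x_v=\delta u_v,\qquad u_v\in\Omega_v^\times\qquad(v\in U).
\end{equation}
If $r=1$, the choice $N=V\otimes\mc O$ finishes the proof.

\emph{Step 2.} Let $r\ge2$ and write $\iota(x)=\diag(x,1,\dots,1)$. By \eqref{eq:dieu} we have $g_v\in\iota(x_v)A_v^c$ for a family $x$ as in Step 1. Apply \eqref{eq:one}, with $N$ taken from Lemma \ref{lem:wild} if $U$ contains a wild point. We claim that $\delta$ can be chosen so that
\begin{equation}\label{eq:two}
\iota(u_v)\in A_v^c\Lambda_v^\times\qquad\text{for all }v\in U.
\end{equation}
At tame points this holds for every choice, by Lemma \ref{lem:tame}(3). At the wild point $w$, consider the elements of $A_w^\times$ of unit norm modulo $A_w^c\Lambda_w^\times$. They form an abelian group, which is killed by $n$ by \eqref{eq:dieu}. Since $p$ is invertible modulo $n$, Lemma \ref{lem:wild} gives $f\in F^\times$ such that $\iota(u_w)$ and $\iota(f)$ have the same class in this group. Replace $\delta$ by $\delta f$ and each $u_v$ by $f^{-1}u_v$. Then \eqref{eq:one} still holds, and so does \eqref{eq:two}.

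\emph{Step 3.} Now $g'_v=\iota(\delta)^{-1}g_v$ lies in $e_v\Lambda_v^\times$ with $e_v\in A_v^c$, and we may take $e_v=1$ outside a finite set $T\subset U$. Since $r\geq2$, the group $A_v^c$ is generated by the elementary matrices of $M_r(D_v)$. Inserting trivial factors, write
\[
e_v=\prod_{i=1}^{l}(1+z_{v,i}),\qquad z_{v,i}\in\epsilon_iD_v\qquad(v\in T),
\]
where the off-diagonal matrix units $\epsilon_i$ do not depend on $v$. By the Chinese remainder theorem there are $z_i\in\epsilon_iD$ that are arbitrarily close to $z_{v,i}$ for $v\in T$ and lie in $\Lambda_v$ for $v\in U\setminus T$. As $z_i^2=0$ and $\Lambda_v^\times$ is open, $e=\prod_i(1+z_i)$ satisfies $e^{-1}g'_v\in\Lambda_v^\times$ for all $v\in U$. Take $a=\iota(\delta)e$.
\end{proof}

\section{Invariants of Automorphic Lie Algebras}\label{sec:inv}

\subsection{The isomorphism theorem}

\begin{Definition}
Let $m$ be the greatest common divisor of $d_S$ and the numbers $n_v\deg v$, $v\in U$. Let $\Lambda'\subset A$ be any $R$-order with $\Lambda'_v\cong\Lambda_v$ for all $v\in U$. By the Skolem--Noether theorem $\Lambda'_v=g_v\Lambda_vg_v^{-1}$, where we may take almost all $g_v=1$. The \emph{Steinitz class} is
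\[
\st(\Lambda,\Lambda')=\deg g\bmod m\ \in\ \mb Z/m .
\]
\end{Definition}

This class does not depend on the $g_v$, and it does not change when $\Lambda'$ is conjugated by $A^\times$.

\begin{Lemma}\label{lem:st}
The $R$-algebras $\Lambda$ and $\Lambda'$ are isomorphic if and only if $\st(\Lambda,\Lambda')=0$.
\end{Lemma}

\begin{proof}
Isomorphic orders are conjugate, so the condition is necessary. If it holds, multiply finitely many $g_v$ on the right by elements of $\mc N_v$ so that $d_S\mid\deg g$. Theorem \ref{thm:class} then gives $a\in A^\times$ with $\Lambda'=a\Lambda a^{-1}$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $k$ be any field. Let $\mf A$ and $\mf A'$ be ALiAs over $k$ based on simple Lie algebras $\mf{sl}(V)$ and $\mf{sl}(V')$, for arbitrary data $(G,\rho,\Gamma)$ and $(G',\rho',\Gamma')$ as in Section \ref{sec:orders}. Then $\mf A\cong\mf A'$ as Lie algebras over $k$ if and only if, possibly after replacing $V'$ by its dual, there is a $k$-isomorphism $U\cong U'$ under which the following hold.
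\begin{enumerate}
\item[(i)] $n=n'$, and $A$ and $A'$ have the same class in $\Br K$.
\item[(ii)] $\Lambda_v\cong\Lambda'_v$ over $O_v$ at each $v\in U$ that is a branch point for $G$ or $G'$. If $v$ is tame for both groups, this means $\tau_v=\tau'_v$.
\item[(iii)] $\st(\Lambda,\Lambda')=0$ in $\mb Z/m$.
\end{enumerate}
The integer $m$ divides $n$ and the degree of every point of $\Gamma$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:lie} we must decide when $\Lambda\cong\Lambda'$ over some identification of the centres $R$ and $R'$. Conditions (i) and (ii) are necessary. Given (i) we identify $A$ with $A'$. By Lemma \ref{lem:tame}(2), condition (ii) then gives $\Lambda_v\cong\Lambda'_v$ for all $v\in U$. Lemma \ref{lem:st} completes the criterion.

The degrees of the points of $U$ have greatest common divisor $1$, and $n_v\mid n$. So $m\mid n$. If $y\in\Gamma$ lies above $v$, then $L_y$ splits $A_v$, so norms from $L_y$ are reduced norms. Taking the norm of a uniformiser shows that $a_v\deg v$ divides $\deg y$.
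\end{proof}

\begin{Corollary}\label{cor:local}
Suppose that $\Gamma$ is the orbit of a $k$-rational point, or that $k$ is finite and $S$ is one rational point. Then $\mf A\cong\mf A'$ if and only if, up to dualising $V'$, some identification $U\cong U'$ gives $\Lambda_v\cong\Lambda'_v$ for all $v\in U$. It suffices to test the branch points and one rational point.
\end{Corollary}

\begin{proof}
We have $m=1$ in both cases, since $a_v=1$ when $k$ is finite. Also $U\cong\mb A^1_k$. If the tests succeed, the class $[A]-[A']$ has order prime to $p$ and is unramified on $U$. By Faddeev's exact sequence \cite[\S6.9]{GS} it comes from $\Br k$. It vanishes at a rational point, so it is zero.
\end{proof}

Over a finite field, with one rational pole on $C$ and tame branching, the invariants are thus $n$ and the branch points in $\mb A^1$, marked with their types and the Hasse invariants of $A$. They are taken up to affine maps and duality, and points of type $(n)$ are discarded.

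\subsection{The arithmetic invariants are needed}

\begin{Example}[Brauer class]\label{ex:brauer}
Let $p\ne2,3$ and let $k$ contain a primitive cube root of unity $\omega$. Let $G=\mb O\subset\PGL_2(k)$, with $\Gamma$ an exceptional orbit. For $a\in k^\times$ define $\rho_a$ through the quotient $S_3$ of $\mb O$ by
\[
(123)\mapsto\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad (12)\mapsto\begin{pmatrix}0&a\\1&0\end{pmatrix}.
\]
Over $\bar k$ these are all the same irreducible projective representation. The cocycle of $\rho_a$ is $a$ on pairs of odd permutations and $1$ otherwise. So $A$ is the quaternion algebra $(\theta,a)$, where $K(\sqrt\theta)=L^{\mb T}$. This extension ramifies at two of the three rational branch points, and at least one of them lies in $U$. The residue of $A$ there is the class of $a$ in $k^\times/k^{\times2}$. Distinct square classes therefore give non-isomorphic ALiAs, with the same numbers $\kappa_\zeta$. Over a number field there are infinitely many of them.
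\end{Example}

\begin{Example}[Steinitz class]\label{ex:steinitz}
Let $p\neq2,3$ and $G=\{\lambda\mapsto\pm\lambda^{\pm1}\}$, with nontrivial characters $\chi_1,\chi_2,\chi_3$. Let $S$ be one point of degree $2$, and take
\[
V=1^{\oplus3}\oplus\chi_1\oplus\chi_2\oplus\chi_3,\qquad V'=(\chi_1\oplus\chi_2\oplus\chi_3)^{\oplus2}.
\]
Both $A$ and $A'$ are split. All types at the three branch points are $(4,2)$ up to rotation, and $m=2$.

The invariant vectors form the bundles $M=\mc O^3\oplus\mc O(-1)^3$ and $M'=\mc O(-1)^6$ on $C$. At a branch point, $\Lambda_v$ is the stabiliser of a chain $M_v\supset M_v^1\supset\pi_vM_v$ with steps of dimensions $4,2$. For $M'$ the steps are $2,4$. To match the chains we replace $M'$ by its middle lattices at the three points, which gives a bundle of degree $-12$. The difference from $\deg M=-3$ is odd, while the pole contributes an even number. So $\st(\Lambda,\Lambda')\ne0$.

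The computation is the same for every identification satisfying (ii), and $V'$ is self-dual. Hence $\mf A\not\cong\mf A'$. The two algebras become isomorphic over the residue field of the pole.
\end{Example}

\section{Chevalley normal form}\label{sec:chev}

Following \cite{KLS}, we say that $\mf A$ has a \emph{Chevalley normal form} over $k$ if it is $R$-isomorphic to a subalgebra of $\mf{sl}_n(K)$ with $R$-basis
\[
E_{ii}-E_{i+1,i+1}\quad(1\le i<n),\qquad f_{ij}E_{ij}\quad(i\ne j,\ f_{ij}\in K^\times).
\]

\begin{Theorem}\label{thm:cnf}
Suppose that $S$ contains a rational point. Then $\mf A$ has a Chevalley normal form over $k$ if and only if $A$ is split and $\rho$ kills every element of $p$-power order that fixes a geometric point outside $\Gamma$. The second condition is empty when $p=0$.
\end{Theorem}

\begin{proof}
Suppose a normal form exists. By the proof of Lemma \ref{lem:lie}, $A$ is split and $\Lambda$ contains $n$ orthogonal idempotents of rank one. Their values at a geometric point $y\notin\Gamma$ commute with $\rho(G_y)$. So $\rho(G_y)$ lies in a torus, and has no elements of order $p$.

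Conversely, replace $G$ by $G/\ker\rho$ and $X$ by $X/\ker\rho\cong\mb P^1_k$. This does not change $\mf A$, and it makes all points of $U$ tame. The ring $R$ is a principal ideal domain, so each $\pi_v$ can be chosen to generate the prime ideal of $v$. Cut $\{1,\dots,n\}$ into consecutive blocks of sizes $\tau_v$, and put
\[
f_{ij}=\prod\{\pi_v:\ i\text{ lies in an earlier block of }\tau_v\text{ than }j\}.
\]
The order $\bigoplus_{i,j}Rf_{ij}E_{ij}$ is locally isomorphic to $\Lambda$, by the proof of Lemma \ref{lem:tame}. Since $A$ is split and $S$ contains a rational point, $m=1$. Apply Lemma \ref{lem:st}.
\end{proof}

For an exceptional orbit $\Gamma_\zeta$, $\zeta\in\{\alpha,\beta,\gamma\}$, of a $\mb{TOY}$ group, $\kappa_\zeta$ denotes half the codimension in $\mf{sl}(V)$ of the subalgebra fixed by a point stabiliser.

\begin{Corollary}\label{cor:toy}
Let $G^\flat,G'^\flat\subset\mathrm{SL}_2(k)$ be binary $\mb{TOY}$ groups with $p\nmid|G||G'|$, and suppose that each exceptional orbit is defined over $k$. Let $V,V'$ be absolutely irreducible representations over $k$ of dimension at least $2$, and let $\Gamma=\Gamma_\zeta$, $\Gamma'=\Gamma'_{\zeta'}$. Then $\mf A$ and $\mf A'$ have Chevalley normal forms over $k$. They are isomorphic over $k$ if and only if $n=n'$ and $\kappa_\zeta=\kappa_{\zeta'}$.
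\end{Corollary}

\begin{proof}
The action on $V\otimes\mc O$ or on $V\otimes\mc O(1)$ factors through $G$. So $A$ is split by Hilbert's Theorem 90. Hence $m=1$ and Theorem \ref{thm:cnf} applies. As $p\nmid|G^\flat|$, the eigenvalue multiplicities are those of the complex representations, and $p\nmid n$. The character tables in \cite{KLS} give the following types.
\[
\begin{array}{c|ccccc}
n&2&3&4&5&6\\\hline
\alpha&(1,1)&(1,1,1)&(1,1,1,1)&(1,1,1,1,1)&(2,1,1,1,1)\\
\beta&(1,1)&(1,1,1)&(2,1,1)&(2,2,1)&(2,2,2)\\
\gamma&(1,1)&(2,1)&(2,2)&(3,2)&(3,3)
\end{array}
\]
Each of these has only one cyclic arrangement. Within a column the type is determined by $\kappa=\frac12(n^2-\sum m_j^2)$. Affine maps act $2$-transitively on the rational points of $\mb A^1$. By Theorem \ref{thm:main}, the algebras are isomorphic exactly when the two types left after deleting the pole agree as unordered pairs. This is the stated condition.
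\end{proof}

\begin{Example}[Wild characteristic]\label{ex:wild}
Let $p$ be odd and divide $|G|$, and let $\rho$ be the inclusion in $\PGL_2(k)$. Let $S$ be the tame branch point, assuming there is one. By the proof of Lemma \ref{lem:wild}, it is unique and hence rational. Write $R=k[\mb I]$, with the wild point $w$ at $\mb I=0$. We claim that $\mf A$ has an $R$-basis $e,h,f$ with
\begin{equation}\label{eq:wild}
[e,f]=h,\qquad[h,e]=2\,\mb I\,e,\qquad[h,f]=-2\,\mb I\,f,
\end{equation}
whatever the group. This covers $\mathrm{PSL}_2(\mb F_{p^i})$ and $\PGL_2(\mb F_{p^i})$, the $\mb{TOY}$ groups in characteristic $3$, and $\mb Y$ in characteristic $5$.

Take $y=\infty$ above $w$. After a translation, $G_y$ consists of the maps $\lambda\mapsto a\lambda+b$, with $a$ in a cyclic group of order $\ell$ and $b$ in an additive group $Q$ of order $q\ge3$ that is stable under these $a$. Then $t=\prod_{b\in Q}(\lambda+b)$ satisfies $t(a\lambda+b)=a\,t(\lambda)$, and $K_w=k((t^{-\ell}))$. The matrix $\Phi=\left(\begin{smallmatrix}t&\lambda\\0&1\end{smallmatrix}\right)$ is $G_y$-equivariant. So the local invariants are the matrices
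\[
\Phi\begin{pmatrix}u&x\\z&-u\end{pmatrix}\Phi^{-1}
=\begin{pmatrix}u+\lambda z/t&\;tx-2\lambda u-\lambda^2z/t\\ z/t&-u-\lambda z/t\end{pmatrix},\qquad u,x,z\in K_w .
\]
The three terms in the upper right entry have degrees $0,1,2$ modulo $q$ in $\lambda$, so their leading terms cannot cancel. Hence the matrix is regular at $y$ exactly when $u,x\in\mb I\,O_w$ and $z\in O_w$.

The algebra $A$ is split, as one sees by twisting $V$ with $\mc O(1)$, so $m=1$. Lemma \ref{lem:st} now identifies $\mf A$ with the span of $e=\mb IE_{12}$, $h=\mb I(E_{11}-E_{22})$ and $f=E_{21}$. This proves \eqref{eq:wild}. By Theorem \ref{thm:cnf} this algebra has no Chevalley normal form.
\end{Example}

\section{Other base Lie algebras}\label{sec:other}

Let $H$ be a split simple adjoint group over $k$ with Lie algebra $\mf g$. Let $\tilde H$ be its simply connected cover, with centre $\mu=\prod_i\mu_{n_i}$. Assume $p=0$, or $p>3$ and $p\nmid\prod_in_i$. Then $\mf g$ is central simple, and its automorphisms are generated by $H$ and the diagram automorphisms \cite{St1}.

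For $\rho:G\to H(k)$ put $\mf A=(\mf g\otimes B)^G$. Let $H_\rho$ be the twisted form of $H$ over $K$ whose Lie algebra is $\mf A\otimes_RK$. Over an algebraically closed field it is identified with $H$ up to inner automorphisms. So it makes sense to call an isomorphism $\mf A_v\to\mf A'_v$ \emph{inner}.

\subsection{A local--global principle}

The next proof follows the class number method of Kneser and Harder. At tame points the local groups are the parahoric group schemes studied in \cite{DH,PR}.

\begin{Theorem}\label{thm:types}
Let $\mf A$ and $\mf A'$ be based on $\mf g$, and let $S$ and $S'$ each be one rational point. Assume that $H_\rho$ and $H_{\rho'}$ are split, or that $k$ is finite and $\mf g$ is not of type $A$. Then $\mf A\cong\mf A'$ if and only if, after conjugating $\rho'$ by a diagram automorphism and choosing an identification $U\cong U'$, there is an inner $O_v$-isomorphism $\mf A_v\cong\mf A'_v$ for every $v\in U$.
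\end{Theorem}

\begin{proof}
Necessity follows from the centroid argument of Lemma \ref{lem:lie}.

For sufficiency we first find an inner isomorphism $H_\rho\cong H_{\rho'}$. In the split case this is clear. Let $k$ be finite. Then $H^1(K,\cdot)$ vanishes on simply connected semisimple groups \cite{Ha}, so $H^1(K,H)$ injects into $H^2(K,\mu)\subset\prod_i\Br K$. The two classes agree at all places but one, and hence agree by reciprocity. We may therefore write $\mf A'_v=g_v\mf A_v$ with $g_v\in H_\rho(K_v)$, almost all equal to $1$.

The open group $P_v=H(B_v)^G$ stabilises $\mf A_v$. Consider the boundary map
\[
\partial:H_\rho(K_v)\to H^1(K_v,\mu)=\prod_iK_v^\times/K_v^{\times n_i},
\]
whose kernel is the image of $\tilde H_\rho(K_v)$. We claim that for tame $v$ the group $\partial P_v$ contains all classes represented by units.

If $k$ is finite, let $\mc G$ be the $O_v$-group of $G$-fixed points in the Weil restriction of $\tilde H$ from $B_v$. It is smooth by tameness \cite[\S3]{Ed}. Its geometric special fibre is an extension, by a connected unipotent group, of the fixed group of a semisimple automorphism of $\tilde H$. That fixed group is connected \cite[\S8]{St2}. So $H^1(O_v,\mc G)=1$ by Lang's theorem. Every class in $H^1(O_v,\mu)$ then becomes trivial in $\mc G$, and so lies in $\partial P_v$.

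If $H_\rho$ is split, take a closed point $y$ above $v$, with complete local ring $O_y\subset L_y$ and decomposition group $\Delta$. Write $\rho(g)=b^{-1}g(b)$ on $\Delta$, with $b\in H(L_y)$. This identifies $P_v$ with $H(K_v)\cap bH(O_y)b^{-1}$. Let $T$ be a split maximal torus of $H$, and $Z$ the unipotent radical of a Borel subgroup containing it. By the Iwasawa decomposition $bH(O_y)=utH(O_y)$ with $u\in Z(L_y)$ and $t\in T(L_y)$. This coset is $\Delta$-stable. Hence $tZ(O_y)t^{-1}$ is $\Delta$-stable and contains the cocycle $u^{-1}g(u)$. This group has a filtration whose quotients are sums of fractional ideals of $O_y$, and these have trivial $H^1$ by tameness. So we can take $u\in Z(K_v)$. Then $P_v\supset uT(O_v)u^{-1}$, which proves the claim.

The boundary map over $K$ is surjective, by \cite{Ha} or because $\mu$ lies in a split torus. Since $R$ is a polynomial ring, there is $h\in H_\rho(K)$ such that $\partial(h^{-1}g_v)$ is represented by units for all $v\in U$. A wild point $w$ is rational by the proof of Lemma \ref{lem:wild}, and principal units are $n_i$th powers. So by adjusting $\partial h$ by constants we can arrange $\partial(h^{-1}g_w)=1$. Thus $h^{-1}g_v$ lies in the image of $\tilde H_\rho(K_v)$ times $P_v$ for all $v\in U$, and in $P_v$ for almost all $v$.

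Finally, $\tilde H_\rho(K)$ is dense in the restricted product of the $\tilde H_\rho(K_v)$, $v\in U$. In the split case this is Step 3 of Theorem \ref{thm:class}, with root elements in place of elementary matrices. For finite $k$ it is the strong approximation theorem \cite{Pr}. Its hypothesis is that the group be isotropic at the pole, which is automatic outside type $A$ \cite{BT}. We obtain $a\in H_\rho(K)$ with $g_v\in aP_v$ for all $v\in U$, and then $\mf A'=a\mf A$.
\end{proof}

\subsection{Failure in the orthogonal case}

\begin{Theorem}\label{thm:so}
Let $k=\mb Q$, $G=\{\lambda\mapsto\pm\lambda^{\pm1}\}$ and $\Gamma=\{0,\infty\}$. There are infinitely many pairwise non-isomorphic ALiAs for these data, based on the split algebra $\mf{so}_{12}$ with inner actions, that have isomorphic generic fibres and isomorphic completions at every $v\in U$.
\end{Theorem}

\begin{proof}
Put $x=\lambda+\lambda^{-1}$, $y=\lambda-\lambda^{-1}$ and $t=x^2=y^2+4$. Then $R=\mb Q[t]$, and $B$ has the $R$-basis $1,x,y,xy$ of relative invariants. Let $\varphi$ be a positive definite ternary form of determinant $1$. Let $V=V_1\perp V_x\perp V_y\perp V_{xy}$ carry the hyperbolic form $\varphi\perp-\varphi\perp-\varphi\perp\varphi$. Let $G$ act on each summand by the character of its subscript, so that $G$ maps to $\mathrm{SO}(V)$.

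The lattice $M=(V\otimes B)^G$ has the form
\[
\varphi\otimes\langle1,-t,4-t,t(t-4)\rangle=\varphi\otimes\langle1,-t\rangle\otimes\langle1,4-t\rangle .
\]
Comparing entries shows that $(\End V\otimes B)^G$ is the stabiliser of $M$ and its dual lattice. So $\mf A$ consists of the skew endomorphisms of $M$.

The Pfister form $\langle1,-t\rangle$ represents $4-t$, which is therefore a similarity factor. Hence $M\otimes K\cong\langle1,-t\rangle\otimes(\varphi\perp\varphi)$. By the Hasse--Minkowski theorem $\varphi\perp\varphi$ is a sum of six squares. So $M\otimes K$ does not depend on $\varphi$. Each $M_v$ has the form $M_0\perp\pi_vM_1$ with $M_0,M_1$ unimodular, of ranks $(6,6)$ at $t=0,4$ and $(12,0)$ elsewhere. By Springer's theorem \cite[Ch.~VI]{La} and Hensel's lemma, $M_v$ is determined by these ranks and by $M\otimes K_v$. Thus the completions do not depend on $\varphi$ either. As $M_v$ has reflections, the local isomorphisms can even be chosen inner.

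By the centroid argument, an isomorphism between two of these ALiAs preserves the Killing form up to an automorphism of $R$. So it preserves the set $\mf c=\{a\in\mf A:\tr a^2\in\mb Q\}$. For imaginary $\lambda$, the matrix $a(\lambda)$ preserves the real span of $V_1,iV_x,iV_y,V_{xy}$, on which the form is positive definite. Therefore $-\tr a(\lambda)^2$ is the square of a fixed norm of $a(\lambda)$. If $a\in\mf c$, the Laurent polynomial $a$ is thus bounded on $i\mb R^\times$, and so it is constant.

It follows that $\mf c=\mf{so}(V)^G\cong\mf{so}(\varphi)^{\oplus4}$. Now $\mf{so}(\varphi)$ is the Lie algebra of pure quaternions in a definite quaternion algebra over $\mb Q$, and determines that algebra. Every definite quaternion algebra occurs, and there are infinitely many.
\end{proof}

\section{Conclusions}\label{sec:concl}

For $\mf{sl}(V)$, the independence of the reduction group observed in \cite{KLS} has a cause that operates over every field. An irreducible representation is determined by characteristic polynomials, and on the projective line these can be read off at fixed points. The group therefore enters only through its local data, its Brauer class and a finite Steinitz class.

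Some questions remain. At the single possible wild point, the invariant in Theorem \ref{thm:main} is the local order itself. We computed it in Example \ref{ex:wild}, but we have not listed all the orders that can occur. We have not treated outer actions, or $\mf{sl}_n$ with $p\mid n$. For non-split algebras of other types over infinite fields, Theorem \ref{thm:so} shows that any classification must involve further global invariants.

\end{document}
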